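\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{exmpl}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}
\let\emptyset=\varnothing

\begin{document}

\title{Exact simplicial Tur\'an numbers of bowties and fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the simplicial complex formed by two triangles with one common vertex and a further edge joining them. Conlon, Piga and Sch\"ulke determined the extremal number $\ex(n,B)$ up to an additive constant. We determine it exactly for every $n\geq5$, together with all extremal complexes. We then extend their theorem to an infinite family. If $B_R$ consists of $t$ triangles with one common vertex, joined along a tree $R$, we show that
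\[
\ex(n,B_R)=\frac{(2^t-1)^2}{t(2^{t+1}-t-2)}\binom n2+O(n)
\]
and describe the extremal complexes for large $n$. They have $t$ incomplete layers. For many trees, including all paths, this gives an explicit exact formula.
\end{abstract}

\maketitle

\section{Introduction}

Since Tur\'an's work~\cite{T} on graphs without large cliques, a basic task of extremal combinatorics has been to find the largest structures that avoid a given substructure. Here we study this question for simplicial complexes, where edges of different sizes compete with each other.

A \emph{simplicial complex} $H=(V,E)$ is a hypergraph in which every subset of an edge is again an edge. Its edges of size $k$, or $k$-edges, form its \emph{$k$-uniform layer}. We specify a complex by listing edges that generate it. Given a complex $F$, we write $\ex(n,F)$ for the largest number of edges, the empty set included, in an $n$-vertex complex with no copy of $F$.

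The systematic study of this function was begun by Conlon, Piga and Sch\"ulke~\cite{CPS}. If the largest edges of $F$ have size $k$, then one can avoid $F$ by avoiding its $k$-uniform layer and taking all smaller sets as edges. Axenovich, Gerbner, Liu and Patk\'os~\cite{AGLP} call $F$ \emph{trivial} if a construction of this kind is optimal for large $n$. They found large classes of trivial complexes, as well as non-trivial ones with extremal number $(1+o(1))n^3/27$. For recent results on complexes generated by uniform hypergraphs, see~\cite{CDHLZ,L,YG}.

The main result of~\cite{CPS} concerns the non-trivial complex
\[
B=(\{v_1,\dots,v_5\},\{v_1v_2v_3,\ v_1v_4v_5,\ v_3v_4\}),
\]
for which it pays to give up a positive proportion of the $2$-edges in exchange for $3$-edges. It states that
\begin{equation}\label{eq:CPS}
\ex(n,B)\leq\frac98\binom n2+\frac{21}{16}n+C
\end{equation}
for some unspecified constant $C$. The case $t=2$ of the following example, which is due to the same authors, matches this bound up to the value of $C$.

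\begin{exmpl}\label{ex:main}
Let $t\geq2$ and $0\leq m\leq n/t$. Split a set of $n$ vertices into $t$-sets $S_1,\dots,S_m$ and a set $A$. Let $H_t(n,m)$ be the complex generated by the sets $S_i$, the sets $S_i\cup\{v\}$ with $v\in A$, and the subsets of $A$ of size at most two. Then
\begin{equation}\label{eq:count}
e(H_t(n,m))=\binom n2+n+1+(2^t-t-1)\,m\,(n-tm+1)-\binom{tm}2 .
\end{equation}
\end{exmpl}

For small $n$ there is a competitor, based on the construction of Erd\H os and S\'os for triple systems with no singleton intersection (see~\cite{MV}). Split the vertices into $\lfloor n/4\rfloor$ sets of size four and a remainder, and let $T(n)$ be generated by these sets, the remainder and all pairs. Our first result solves the extremal problem for $B$ completely.

\begin{theorem}\label{thm:bowtie}
If $n\geq14$ and $r_n$ is the distance from $n+2$ to the nearest multiple of~$8$, then
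\[
\ex(n,B)=\frac98\binom n2+\frac{21}{16}n+\frac54-\frac{r_n^2}{16}.
\]
The extremal complexes are the complexes $H_2(n,m)$ with $m$ a nearest integer to $(n+2)/8$ and, when $n=16$, also $T(16)$. If $5\leq n\leq 13$, then $T(n)$ is the unique extremal complex and
\[
\ex(n,B)=\binom n2+n+1+5\Big\lfloor\frac n4\Big\rfloor+
\begin{cases}1&\text{if }n\equiv3\pmod 4,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

The proof is a short count, modelled on the maximum degree proof of Mantel's theorem. It needs neither the minimum degree condition nor the symmetrisation used for~\eqref{eq:CPS}.

Our main result shows that $B$ is the first member of an infinite family with similar behaviour. For a graph $R$ on $[t]$, let $B_R$ be the complex on the vertices $z,a_1,b_1,\dots,a_t,b_t$ generated by
\[
\{za_ib_i:i\in[t]\}\cup\{a_ia_j:ij\in E(R)\}.
\]
Thus $B_R$ is a fan of $t$ triangles with \emph{centre} $z$, joined along $R$, and $B_{K_2}=B$.

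When $R$ is a tree, Example~\ref{ex:main} is $B_R$-free, but it may have room for a few more $2$-edges. Let $J$ be a set of pairs, each meeting two of the $t$-sets $S_1,\dots,S_m$. We call $J$ \emph{admissible} if the graph formed by $J$ and the complete graphs on the sets $S_i$ has no copy of $R$ with at most $\lfloor t/2\rfloor$ vertices in each $S_i$. The empty set is admissible, and we let $\xi_R(m)$ be the largest size of an admissible set.

\begin{theorem}\label{thm:fan}
For every tree $R$ on $t\geq2$ vertices, there is $n_0$ such that, for all $n\geq n_0$,
\[
\ex(n,B_R)=\max_{0\leq m\leq n/t}\big(e(H_t(n,m))+\xi_R(m)\big)
=\frac{(2^t-1)^2}{t(2^{t+1}-t-2)}\binom n2+O(n).
\]
Moreover, every extremal complex is obtained from some $H_t(n,m)$ by adding an admissible set of $2$-edges.
\end{theorem}

For $t=2,3,4$, the leading coefficient is $9/8$, $49/33$ and $225/104$, respectively. Although $B_R$ is $2$-dimensional, its extremal complexes are $t$-dimensional. Each of their layers of uniformity $2,\dots,t+1$ is incomplete and contains a positive proportion of the edges. In particular, none of the complexes $B_R$ is trivial.

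The shape of the tree enters only through $\xi_R$. We do not evaluate this function for every tree, but we have the following.

\begin{prop}\label{prop:xi}
Let $R$ be a tree on $t\geq2$ vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\xi_R(m)\leq t^2m/2$. If $t$ is odd, then also $\xi_R(m)\geq t^2\lfloor m/2\rfloor$.
\item If deleting some edge splits $R$ into two trees of equal order, then $\xi_R(m)=0$.
\item If deleting some vertex splits $R$ into two trees of equal order, then $\xi_R(m)=t^2\lfloor m/2\rfloor$.
\item If $R$ is a star, $t$ is even and $m\geq2$, then $\xi_R(m)=t(t-2)m/4$.
\end{enumerate}
\end{prop}

Together with~\eqref{eq:count}, this makes Theorem~\ref{thm:fan} fully explicit for all paths, and explicit up to an additive constant for all trees of odd order.

To prove Theorem~\ref{thm:fan}, we first show that almost every edge splits into two sides, with large codegrees inside the sides and small codegrees across. This lets us replace the complex by a weighted graph, for which a charging argument gives stability. A separate analysis of the exceptional vertices then gives the exact result. Codegree thresholds have been combined with the triangle removal lemma in a similar way to count triangles in graphs with no suspended path; see Hei and Hou~\cite{HH} and the references there. In particular, an analogue of Lemma~\ref{lem:link}(b) for paths appears in~\cite{HH}.

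\subsection*{Notation}
Given a complex $H=(V,E)$, we write $e(H)=|E|$ and let $G$ be its $2$-uniform layer. Unless another graph is named, adjacency refers to $G$, as do the neighbourhood $N(v)$ and the degree $\deg(v)=|N(v)|$. The \emph{link graph} $L_v$ consists of the pairs $xy$ for which $vxy$ is a $3$-edge, so $L_v\subseteq G$. The \emph{codegree} of a pair is the number of $3$-edges containing it. A vertex $v$ \emph{extends} a set $S$ if $v\notin S$ and $S\cup\{v\}\in E$. Finally, $H-W$ is the complex induced on $V\setminus W$.

\section{Proof of Theorem~\ref{thm:bowtie}}

We may assume that all singletons are edges. Let $\sigma(H)$ be the number of edges of size at least three minus the number of \emph{missing} pairs, that is, pairs which are not edges. Then
\[
e(H)=\binom n2+n+1+\sigma(H).
\]
A complex is $B$-free precisely when it has the following property.
\begin{equation}\label{eq:star}
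\text{If $ab$ and $cd$ are disjoint edges of some $L_v$, then $ac$, $ad$, $bc$ and $bd$ are missing.}
\end{equation}
In particular, $H_2(n,m)$ and $T(n)$ are $B$-free. Note that $\sigma(H_2(n,m))=m(n+2-4m)$. As observed in~\cite{CPS}, property~\eqref{eq:star} implies that no link graph contains a path with three edges.

Call a set of four vertices \emph{dense} if it contains at least three $3$-edges. The heart of the proof is the case where there are no dense sets.

\begin{lemma}\label{lem:nodense}
If $H$ is a $B$-free complex on $n$ vertices with no dense set, then there is an integer $0\leq m\leq n/2$ such that $\sigma(H)\leq m(n+2-4m)$, with equality only if $H\cong H_2(n,m)$.
\end{lemma}

\begin{proof}
All edges have size at most three. A $3$-edge $abc$ contains at most one pair of codegree at least two. Indeed, two further $3$-edges $abd$ and $acx$ give a dense set if $x=d$ and a path $dbcx$ in $L_a$ otherwise. We may therefore choose in each $3$-edge a vertex, its \emph{tip}, such that both pairs of the $3$-edge containing it have codegree one. We call the third pair the \emph{spine}. Let $M_v$ be the set of spines of the $3$-edges with tip $v$. Each member of $M_v$ is disjoint from all other edges of $L_v$.

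Choose $v$ with $m=|M_v|$ maximum. The case $m=0$ is clear, so suppose that $m\geq1$ and let $U$ be the set of $2m$ vertices covered by $M_v$. By~\eqref{eq:star}, the only $2$-edges in $U$ are those of $M_v$, so $U$ contains $2m(m-1)$ missing pairs.

Let $uu'\in M_v$ and $ab\in M_u$. The $3$-edges $uab$ and $uu'v$ have different tips, so $ab$ and $u'v$ are distinct, and hence disjoint, edges of $L_u$. By~\eqref{eq:star}, the pairs $u'a$ and $u'b$ are missing. Moreover, $a,b\notin U$, since $u'$ is the only neighbour of $u$ in $U$. Thus $u'$ has at least $2|M_u|$ non-neighbours outside $U$. It follows that
\[
\sigma(H)\leq m(n-2m)+\sum_{u\in U}|M_u|-2m(m-1)-2\sum_{u\in U}|M_u|\leq m(n+2-4m).
\]

Suppose that equality holds. Then no vertex of $U$ is a tip, all missing pairs lie in $U$, and $|M_x|=m$ for every $x\notin U$. It suffices to show that every spine lies in $U$, since then $M_x=M_v$ for all $x\notin U$. If $m\geq2$, this holds because~\eqref{eq:star} puts every vertex of a spine in a missing pair. If $m=1$, then no pair is missing. A vertex $y\notin U$ of a spine would be the tip of another $3$-edge, so $L_y$ would have two disjoint edges, contradicting~\eqref{eq:star}.
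\end{proof}

To remove dense sets, we adapt the count that is used in~\cite{CPS} to exclude $4$-edges.

\begin{lemma}\label{lem:dense}
If $Q$ is a dense set in a $B$-free complex $H$, then $\sigma(H)\leq\sigma(H-Q)+5$. If equality holds, then $Q$ is an edge, every $3$-edge meeting $Q$ lies in $Q$, and no missing pair meets $Q$.
\end{lemma}

\begin{proof}
Let $Q=\{a,b,c,d\}$ and note that all pairs in $Q$ are edges. At least one of $acd$ and $bcd$ is an edge, so, by~\eqref{eq:star}, there is no edge $abx$ with $x\notin Q$. By symmetry, every edge not contained in $Q$ has at most one vertex in $Q$.

For $v\in Q$, let $N_v$ be the set of vertices outside $Q$ that lie in a $3$-edge with $v$. Every pair in $Q$ lies in a $3$-edge inside $Q$, so~\eqref{eq:star} shows that $v$ is the only neighbour in $Q$ of each vertex of $N_v$. Hence the sets $N_v$ are disjoint and at least $3s$ missing pairs meet $Q$, where $s=\sum_{v\in Q}|N_v|$. The components of $L_v[N_v]$ are stars and triangles, so this graph has at most $\frac43|N_v|$ cliques of size at least two. Since $Q$ contains at most five edges of size at least three,
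\[
\sigma(H)\leq\sigma(H-Q)+5+\tfrac43s-3s,
\]
and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bowtie}]
Let $\mu(n)$ be the maximum of $m(n+2-4m)$ over all integers $m\geq0$. It is attained exactly when $m$ is a nearest integer to $(n+2)/8$, in which case $m\leq n/2$, and it equals $((n+2)^2-r_n^2)/16$. Being a maximum of linear functions, $\mu$ is convex. Its values at $0,1,\dots,7$ are $0,0,0,1,2,3,4,5$.

Let $H$ be $B$-free and delete dense sets one at a time until none is left. If this takes $j$ steps, then Lemmas~\ref{lem:nodense} and~\ref{lem:dense} give
\[
\sigma(H)\leq 5j+\mu(n-4j).
\]
The right-hand side is a convex function of $j\in\{0,\dots,\lfloor n/4\rfloor\}$. It is not constant, as the values above show that its last increment is positive. Its maximum is therefore attained only at one or both ends of the range, where the values are $\mu(n)$ and $\sigma(T(n))$. By the statements on equality in the two lemmas, equality at $j=0$ forces $H\cong H_2(n,m)$ with $m$ optimal, while equality at $j=\lfloor n/4\rfloor$ forces $H\cong T(n)$.

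It remains to compare the two constructions. For $n\geq17$, we have $\mu(n)\geq2n-12>5n/4\geq\sigma(T(n))$. The other values are as follows.
\[
\begin{array}{c|cccccccccccc}
n&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
\mu(n)&3&4&5&6&7&8&10&12&14&16&18&20\\
\sigma(T(n))&5&5&6&10&10&10&11&15&15&15&16&20
\end{array}
\]
Since $\binom n2+n+1+\frac{(n+2)^2}{16}=\frac98\binom n2+\frac{21}{16}n+\frac54$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:fan}}

Fix a tree $R$ on $[t]$. Implicit constants may depend on $t$. Put $h=\lfloor t/2\rfloor$ and
\[
g(s)=\frac{2^s-1}{s}=\sum_{j=0}^{s-1}\binom{s-1}{j}\frac1{j+1},
\]
noting that $g$ is increasing on the positive integers. We will use the constants
\[
\gamma=g(t),\qquad c=\gamma-1,\qquad\alpha=\frac{c}{2c+1},\qquad\lambda=\frac{c\alpha}2,\qquad D=1+2\lambda .
\]
Here $c\geq1/2$ and $0<\alpha<1/2$. Direct calculation gives
\begin{gather}
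\lambda+\tfrac12x^2-cx(1-x)=\big(c+\tfrac12\big)(x-\alpha)^2,\label{eq:square}\\
D=\gamma(1-\alpha)=1-\alpha+\gamma\alpha=\frac{(2^t-1)^2}{t(2^{t+1}-t-2)}.\label{eq:D}
\end{gather}
We also need the inequalities
\begin{equation}\label{eq:gh}
g(h)^2<\gamma\qquad\text{and}\qquad g(h)-1<\lambda.
\end{equation}
The first follows from $\gamma\geq g(2h)=g(h)(2^h+1)/2$ and $g(h)<(2^h+1)/2$. For the second, note that $\lambda>\frac c4-\frac18\geq\frac18\big(g(h)(2^h+1)-3\big)\geq g(h)-1$, where the last step is clear for $h\geq3$ and is checked directly for $h=1,2$.

\subsection*{The construction}
Call a complex \emph{standard} if it is obtained from some $H_t(n,m)$ by adding an admissible set of $2$-edges. Standard complexes are $B_R$-free. Indeed, a vertex $z\in S_i$ cannot be the centre of a copy, since every edge of $L_z$ meets the $(t-1)$-set $S_i\setminus\{z\}$. If the centre is in $A$, then each pair $a_jb_j$ lies inside some $S_i$. But then $a_1,\dots,a_t$ span a copy of $R$ with at most $h$ vertices in each $S_i$, contrary to admissibility.

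Let $f(n)=\max_m\big(e(H_t(n,m))+\xi_R(m)\big)$ be the largest size of a standard complex on $n$ vertices. Proposition~\ref{prop:xi}(a), which is proved independently in Section~\ref{sec:xi}, gives $\xi_R(m)=O(n)$. By~\eqref{eq:count} and~\eqref{eq:square}, we therefore have
\[
e(H_t(n,m))+\xi_R(m)=\Big(\tfrac12+\lambda-\big(c+\tfrac12\big)\big(\tfrac{tm}n-\alpha\big)^2\Big)n^2+O(n).
\]
Hence $f(n)=D\binom n2+O(n)$ and every optimal $m$ satisfies $tm=(\alpha+o(1))n$. Since $e(H_t(n,m))-e(H_t(n-1,m))=n+ctm$, it follows that
\begin{equation}\label{eq:increment}
f(n)-f(n-1)\geq(D-o(1))n.
\end{equation}

\subsection*{Basic properties of links}
From now on, $H=(V,E)$ is a $B_R$-free complex on $n$ vertices. In particular, its edges have size at most $2t$.

\begin{lemma}\label{lem:prune}
Let $k\geq1$ and consider a bipartite graph with classes $X$ and $Y$, where $|Y|>k|X|$. There are $X'\subseteq X$ and a non-empty $Y'\subseteq Y$ such that all neighbours of $Y'$ lie in $X'$ and each vertex of $X'$ has at least $k$ neighbours in $Y'$.
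\end{lemma}

\begin{proof}
As long as some vertex of $X$ has fewer than $k$ remaining neighbours, delete it together with these neighbours. At most $k|X|$ vertices of $Y$ are deleted.
\end{proof}

\begin{lemma}\label{lem:link}
Let $v\in V$ and $X\subseteq V\setminus\{v\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $4^t|X|$ edges $e$ satisfy $\{v\}\subsetneq e\subseteq X\cup\{v\}$. In particular, $e(H)=O(n^2)$.
\item In $L_v$, at most $t|X|$ vertices outside $X$ have $t$ or more neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $L_v$ does not contain the tree $R^*$ obtained by attaching a leaf to each vertex of $R$. Every subgraph of $L_v$ thus has a vertex of degree at most $2t-2$. Deleting such vertices in turn shows that $L_v[X]$ has at most $2^{2t-2}|X|$ non-empty cliques, which gives~(a). If~(b) failed, Lemma~\ref{lem:prune} would give a bipartite subgraph of $L_v$ with minimum degree at least $t$. Both colour classes of $R^*$ have size $t$, so we could embed $R^*$ greedily.
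\end{proof}

\begin{lemma}\label{lem:hall}
Let $u\in V$ and let $A'\subseteq V$ be such that any $t$ or fewer vertices of $A'$ have a common neighbour in $A'$. Suppose that each $v\in A'$ extends a $t$-set $S_v$ which contains $u$ and is disjoint from $A'$. Then the sets $S_v$ are all equal.

In particular, two $t$-sets that are extended by all vertices of such a set $A'$ are equal or disjoint.
\end{lemma}

\begin{proof}
Suppose not. As $G[A']$ is connected, there are adjacent $a_1,a_2\in A'$ with $S_{a_1}\neq S_{a_2}$. Extend them to a clique $a_1,\dots,a_t$ in $A'$. The $t$ sets $S_{a_i}\setminus\{u\}$ have size $t-1$ and their union has size at least $t$. By Hall's theorem, they have distinct representatives $b_1,\dots,b_t$, which gives a copy of $B_R$ with centre $u$. For the last statement, take $u$ in the intersection, assign one of the two sets to a single vertex of $A'$, and assign the other to the rest.
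\end{proof}

Our next goal is the following stability result. Here and below, asymptotic notation refers to a sequence of complexes with $n\to\infty$, and error terms are uniform over the vertices and pairs concerned.

\begin{lemma}\label{lem:stability}
If $e(H)\geq(\frac12+\lambda-o(1))n^2$, then there are $\eta=o(1)$ and disjoint sets $A,S_1,\dots,S_m\subseteq V$ with $|S_i|=t$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|A|=(1-\alpha+o(1))n$ and $tm=(\alpha+o(1))n$;
\item each vertex of $A$ is adjacent to all but at most $\eta n$ vertices of $A$;
\item each vertex of $A$ extends all but at most $\eta n$ of the sets $S_i$, and each $S_i$ is extended by all but at most $\eta n$ vertices of $A$.
\end{enumerate}
\end{lemma}

The proof occupies the next three subsections.

\subsection*{Light and heavy pairs}
The triangle removal lemma~\cite{RS} says that an $n$-vertex graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges. Let $\rho(n)=o(n^2)$ be a number of deletions that suffices whenever there are at most $n^{5/2}$ triangles. Set $K_0=\ell$ and $K_{j+1}=4^{K_j}$, where $\ell=\ell(n)$ tends to infinity so slowly that $K_\ell\leq\log n$ and $2^{K_\ell}\rho(n)=o(n^2)$.

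There are $O(n^2)$ edges, each containing $O(1)$ pairs. By averaging, we can choose $K\in\{K_0,\dots,K_{\ell-1}\}$ such that only $O(n^2/\ell)$ edges contain a pair with codegree in $(K,4^K]$. Call a $2$-edge \emph{light} if its codegree is at most $K$ and \emph{heavy} if its codegree exceeds $4^K$. A light pair lies in at most $2^K$ edges. For each vertex $v$, define
\begin{align*}
Z(v)&=\{x: vx\text{ is heavy}\},\\
O(v)&=\{u:\text{there is }uu'\in L_v\text{ such that $vu$ and $vu'$ are light}\},\\
I(v)&=\{y: vy\text{ is light and $y$ has at least $h$ $L_v$-neighbours in }Z(v)\},
\end{align*}
and $P(v)=O(v)\cup I(v)$. Since the codegrees sum to $O(n^2)$, we have
\begin{equation}\label{eq:Z}
\sum_{v}|Z(v)|=O(4^{-K}n^2).
\end{equation}
Put $k=2t(K+1)+1$.

\begin{claim}\label{cl:sparse}
For every vertex $v$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ has at most $kn$ edges inside $O(v)$;
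\item $G$ has at most $kn$ edges between $O(v)$ and $I(v)\setminus O(v)$;
\item $|I(v)\cap O(v)|\leq k|Z(v)|$.
\end{enumerate}
\end{claim}

\begin{proof}
For each $u\in O(v)$, fix a partner $\pi(u)\in O(v)$ with $u\pi(u)\in L_v$. A vertex is the partner of at most $K$ others. If one of the statements fails, we build a copy of $B_R$ with centre $v$. We choose the pairs $a_i,b_i$ one at a time, in an order in which each vertex of $R$ after the first has exactly one earlier neighbour. Call $u\in O(v)$ \emph{available} if neither $u$ nor $\pi(u)$ has been used. At every stage, fewer than $k$ vertices of $O(v)$ are unavailable. Let $R_1$ be a colour class of $R$ with at most $h$ vertices.

If (a) fails, then $G[O(v)]$ has a subgraph with minimum degree at least $k$. Embed $R$ in it, always choosing an available $a_i$ and setting $b_i=\pi(a_i)$.

If (b) fails, then the bipartite graph in question has a subgraph with minimum degree at least $k$. Embed $R$ in it with $R_1$ in $I(v)\setminus O(v)$. For $i\notin R_1$, proceed as before. For $i\in R_1$, choose an unused $a_i$ and let $b_i$ be an unused $L_v$-neighbour of $a_i$ in $Z(v)$. This is possible because fewer than $h$ vertices of $Z(v)$ have been used.

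If (c) fails, apply Lemma~\ref{lem:prune} to the edges of $L_v$ between $X=Z(v)$ and $Y=I(v)\cap O(v)$. In the resulting graph, the vertices of $X'$ have degree at least $k$ and those of $Y'$ have degree at least $h$. Embed $R$ in it with $R_1$ in $X'$. For $i\notin R_1$, proceed as before. For $i\in R_1$, there is an unused choice of $a_i$ since $|R_1|\leq h$, and we let $b_i$ be an unused neighbour of $a_i$ in this graph.
\end{proof}

Call a light pair \emph{exceptional} if it can be labelled $vy$ so that $y\in I(v)\cap O(v)$ or $y$ has at least $t$ $L_v$-neighbours in $Z(v)$. By Claim~\ref{cl:sparse}(c) and Lemma~\ref{lem:link}(b), there are at most $(k+t)\sum_v|Z(v)|$ exceptional pairs. An edge is \emph{regular} if it splits into two non-empty \emph{sides} such that all pairs within a side are heavy and all pairs across are light and not exceptional. The sides are then uniquely determined.

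\begin{claim}\label{cl:regular}
All but $o(n^2)$ edges of $H$ are regular.
\end{claim}

\begin{proof}
We discard the edges of size at most one and the $o(n^2)$ edges containing a pair that is neither light nor heavy. By Lemma~\ref{lem:link}(a), at most $4^t\sum_v|Z(v)|$ edges of size at least two have only heavy pairs. The same bound holds for the number of $3$-edges with two heavy pairs and one light pair. Hence at most
\[
2^K(4^t+k+t)\sum_v|Z(v)|
\]
edges contain such a $3$-edge or an exceptional pair. By~\eqref{eq:Z}, all these bounds are $o(n^2)$, and we discard the corresponding edges.

Next, let $G'$ consist of the pairs that lie in a $3$-edge with three light pairs. The neighbourhood of $v$ in $G'$ is contained in $O(v)$, so, by Claim~\ref{cl:sparse}(a), $G'$ has at most $kn^2\leq n^{5/2}$ triangles. Thus some set of at most $\rho(n)$ light pairs meets every triangle of $G'$. It follows that at most $2^K\rho(n)=o(n^2)$ edges contain a triple with three light pairs, and we discard these too.

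In a remaining edge, being equal or forming a heavy pair is an equivalence relation with exactly two classes, and no pair is exceptional. The edge is therefore regular.
\end{proof}

\subsection*{Passing to a weighted graph}
Let each regular edge distribute a total weight of one equally among the pairs that cross between its sides, and let $\omega(uv)$ be the total weight received by $uv$. Let $X(u,v)$ be the set of vertices $x\neq u$ that lie on the side of $u$ in some regular edge with $v$ on the other side. Summing over the possible sides, we obtain
\begin{equation}\label{eq:omega}
\omega(uv)\leq g\big(1+|X(u,v)|\big)\,g\big(1+|X(v,u)|\big).
\end{equation}
If at least one of these two sets is non-empty, orient $uv$ as an \emph{arc} $v\to u$ so that $|X(u,v)|\geq|X(v,u)|$, breaking ties arbitrarily. All other $2$-edges have weight at most one. Let $\varepsilon=\min\{1/t,\gamma-g(h)^2\}$, which is positive by~\eqref{eq:gh}.

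\begin{claim}\label{cl:arcs}
Every arc $v\to u$ satisfies $u\in O(v)$ and $\omega(uv)\leq\gamma$. Moreover,
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $v\notin P(u)$, then $\omega(uv)\leq g(h)$;
\item if $\omega(uv)>\gamma-\varepsilon$, then some regular edge has sides $\{v\}$ and $S$, where $u\in S$ and $|S|=t$.
\end{enumerate}
Conversely, if a regular edge has sides $\{v\}$ and $S$ with $|S|=t$, then $v\to x$ is an arc for all $x\in S$.
\end{claim}

\begin{proof}
The vertices of $X(u,v)$ are $L_u$-neighbours of $v$ in $Z(u)$. By the definitions, $X(u,v)\neq\emptyset$ implies $u\in O(v)$, and $|X(u,v)|\geq h$ implies $v\in I(u)$. The same holds with $u$ and $v$ interchanged. Together with~\eqref{eq:omega}, this gives $u\in O(v)$ and~(a).

An arc is not exceptional. Hence $|X(u,v)|\leq t-1$ and, if $X(u,v)$ and $X(v,u)$ are both non-empty, then both have size at most $h-1$. In that case, $\omega(uv)\leq g(h)^2\leq\gamma-\varepsilon$. Otherwise, $X(v,u)=\emptyset$ and $\omega(uv)\leq g(t)=\gamma$. If there is no edge as in~(b), then the term $j=t-1$ is absent from the sum for $g(t)$, so $\omega(uv)\leq\gamma-1/t$.

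For the last statement, note that $|X(x,v)|\geq t-1\geq h$, which forces $X(v,x)=\emptyset$.
\end{proof}

\subsection*{Charging and stability}
Write $\bar d(u)=n-\deg(u)$. Call an arc $v\to u$ \emph{typical} if $u$ has at most $\sqrt n$ neighbours in $P(v)$, so that
\begin{equation}\label{eq:typical}
|P(v)|\leq\bar d(u)+\sqrt n .
\end{equation}
By Claim~\ref{cl:sparse}, $\sum_{u\in O(v)}|N(u)\cap P(v)|\leq3kn$ for every $v$. Thus all but at most $3kn^{3/2}=o(n^2)$ arcs are typical. By Claims~\ref{cl:regular} and~\ref{cl:arcs},
\begin{equation}\label{eq:total}
e(H)\leq\frac{n^2}2-\frac12\sum_u\bar d(u)+\sum_{v\to u\text{ typical}}\big(\omega(uv)-1\big)+o(n^2).
\end{equation}
We pay for the last sum by giving each vertex $u$ a budget of $\lambda n+\bar d(u)/2$. For a typical arc $v\to u$, set
\[
\beta(v,u)=\begin{cases}
\dfrac{\lambda n}{|P(v)|}&\text{if }v\notin P(u),\\[3mm]
\dfrac{\lambda n}{|P(v)|}+\dfrac{\lambda n}{|P(u)|}+\dfrac{\bar d(u)}{2\deg(u)}&\text{if }v\in P(u),
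\end{cases}
\]
and define its \emph{slack} to be $\Delta(v,u)=\beta(v,u)-\omega(uv)+1$. For any vertex $w$, the term $\lambda n/|P(w)|$ occurs only for arcs between $w$ and $P(w)$, and the term $\bar d(w)/(2\deg(w))$ occurs at most $\deg(w)$ times. The values of $\beta$ therefore sum to at most $\lambda n^2+\frac12\sum_u\bar d(u)$, and~\eqref{eq:total} yields
\begin{equation}\label{eq:slack}
e(H)\leq\Big(\frac12+\lambda\Big)n^2-\sum_{v\to u\text{ typical}}\Delta(v,u)+o(n^2).
\end{equation}

\begin{claim}\label{cl:slack}
Every typical arc $v\to u$ has $\Delta(v,u)\geq-o(1)$. If $\Delta(v,u)\leq o(1)$, then $\omega(uv)=\gamma-o(1)$, both $|P(v)|$ and $\bar d(u)$ are $(\alpha+o(1))n$, and $|P(u)|=(1-\alpha+o(1))n$.
\end{claim}

\begin{proof}
If $v\notin P(u)$, then $\Delta(v,u)\geq\lambda-g(h)+1$, which is a positive constant by~\eqref{eq:gh}. If $\beta(v,u)\geq\gamma$, then $\Delta(v,u)\geq1$. So assume that $v\in P(u)$ and $\beta(v,u)<\gamma$. Put $x=\bar d(u)/n$, $y=|P(v)|/n$ and $y'=|P(u)|/n$. Then $0<x<1$ and $y\geq\lambda/\gamma$. Also $y'\leq1-x$, since $P(u)\subseteq N(u)$, and $y\leq x+o(1)$ by~\eqref{eq:typical}. Using~\eqref{eq:square}, we can write
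\[
\Delta(v,u)=\Big(\frac\lambda y-\frac\lambda x\Big)+\Big(\frac{\lambda}{y'}-\frac\lambda{1-x}\Big)+\frac{(c+\frac12)(x-\alpha)^2}{x(1-x)}+\big(\gamma-\omega(uv)\big).
\]
The first term is at least $-o(1)$ and the other three are non-negative. If $\Delta(v,u)\leq o(1)$, then all four are $o(1)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
By~\eqref{eq:slack} and Claim~\ref{cl:slack}, there is $\zeta=o(1)$ such that all but $o(n^2)$ arcs are typical and have slack at most $\zeta$. Call these arcs \emph{tight} and let $\tau n^2$ be their number. Let $U$ be the set of their heads, let $A=V\setminus U$ and write $|U|=xn$. The values of $|P(\cdot)|$ in Claim~\ref{cl:slack} and the fact that $\alpha\neq1-\alpha$ show that all tails of tight arcs lie in $A$. The same claim gives
\[
\tau\leq\min\{\alpha(1-x),(1-\alpha)x\}+o(1)
\]
and, together with~\eqref{eq:total},
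\[
\lambda-o(1)\leq c\tau-\frac{\alpha x}2-\frac1{2n^2}\sum_{v\in A}\bar d(v).
\]
The function $c\min\{\alpha(1-x),(1-\alpha)x\}-\alpha x/2$ is strictly increasing for $x\leq\alpha$ and strictly decreasing for $x\geq\alpha$. By~\eqref{eq:square}, its value at $\alpha$ is $\lambda$. Consequently,
\[
x=\alpha+o(1),\qquad\tau=\alpha(1-\alpha)+o(1)\qquad\text{and}\qquad\sum_{v\in A}\bar d(v)=o(n^2).
\]
Remove $o(n)$ vertices from $A$ so that $\bar d(v)=o(n)$ for all that remain. Now all but $o(n^2)$ pairs between $A$ and $U$ are tight arcs.

For all but $o(n)$ vertices $u\in U$, the set $A_u$ of those $v\in A$ for which $v\to u$ is tight has size $|A|-o(n)$. Consider such a vertex $u$. By Claim~\ref{cl:arcs}(b), each $v\in A_u$ extends a $t$-set which contains $u$ and lies in $Z(u)\cup\{u\}$. These sets avoid $A_u$, because arcs are light. By Lemma~\ref{lem:hall}, they are all the same set $S(u)$. The same lemma, applied to $A_u\cap A_{u'}$, shows that any two sets $S(u)$ and $S(u')$ are equal or disjoint.

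By the last part of Claim~\ref{cl:arcs}, each vertex of $S(u)$ is the head of at least $|A_u|\geq n/4$ arcs. If the vertex lies outside $U$, then none of these arcs is tight, so there are only $o(n)$ such vertices. Let $S_1,\dots,S_m$ be the distinct sets $S(u)$ that lie inside $U$. They cover all but $o(n)$ vertices of $U$, and each is extended by all but $o(n)$ vertices of $A$. After removing a further $o(n)$ vertices from $A$, each remaining vertex extends all but $o(n)$ of them, as required.
\end{proof}

\subsection*{The exceptional vertices}
Put $\delta=\alpha/(4t)$ and $\theta=\delta/(2t)$, and call $e(H)-f(n)$ the \emph{excess} of $H$.

\begin{lemma}\label{lem:delete}
There is $n_1$ such that every $B_R$-free complex $H$ on $n\geq n_1$ vertices with non-negative excess is either standard or has a non-empty set $W$ of vertices whose deletion increases the excess by at least $\theta n$.
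\end{lemma}

Suppose that there is a sequence of counterexamples with $n\to\infty$, and let $\eta,A,S_1,\dots,S_m$ be given by Lemma~\ref{lem:stability}. Put $U=S_1\cup\dots\cup S_m$ and $Y=V\setminus(A\cup U)$, so that $|Y|=o(n)$.

Call a vertex a \emph{hub} if it is adjacent to all but at most $\delta n$ vertices of $A$ and extends all but at most $\delta n$ of the sets $S_i$. For a $t$-set $S$, let $A_S$ be the set of vertices of $A$ that extend $S$, and call $S$ a \emph{block} if $|A\setminus A_S|\leq\delta n$. Every vertex of $A$ is a hub and every $S_i$ is a block.

\begin{claim}\label{cl:hub}
If $vxy$ is a $3$-edge, then $x$ has neighbours in at most $t+1$ of the sets $S_i$ that are extended by $v$. In particular, no $3$-edge contains two hubs.
\end{claim}

\begin{proof}
Otherwise, there are $t$ such sets that avoid $x$ and $y$. Let $r$ be a centroid of $R$, that is, a vertex for which every component of $R-r$ has at most $h$ vertices. Set $a_r=x$ and $b_r=y$. Give each component $C$ its own set $S_i$ and place the $2|C|\leq t$ vertices $a_j,b_j$ with $j\in C$ in it. We do this so that $a_j$ is adjacent to $x$ when $j$ is the neighbour of $r$ in $C$. The result is a copy of $B_R$ with centre $v$. The second statement follows because $m-2\delta n>t+1$.
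\end{proof}

\begin{claim}\label{cl:block}
Let $S$ be a block and let $uxy$ be a $3$-edge with $u\in S$ and $x,y\notin S$. Then $x$ has no neighbour in $(S\cup A_S)\setminus\{u,y\}$. In particular, $x$ is not a hub and lies in no block.
\end{claim}

\begin{proof}
Suppose that $x'$ is such a neighbour. By Lemma~\ref{lem:stability}(ii), there is a clique of $t-1$ vertices in $A_S\setminus\{x,y\}$, which we can choose to contain $x'$ if $x'\in A_S$. Together with $S\setminus\{u\}$, it forms a clique of $G$ on $2t-2$ vertices that contains $x'$ and has a perfect matching in $L_u$. Let $i$ be a leaf of $R$ with neighbour $j$. Set $a_i=x$ and $b_i=y$, and use the matching for the other pairs, with $a_j=x'$. This gives a copy of $B_R$ with centre $u$. Finally, hubs and vertices of blocks have at least $|A|-2\delta n\geq2$ neighbours in $A_S$.
\end{proof}

By Lemma~\ref{lem:hall}, distinct blocks are disjoint. Every vertex of a block lies in a $3$-edge with another vertex that belongs to $A$, so Claim~\ref{cl:hub} shows that blocks contain no hubs. Let $W\subseteq Y$ be the set of vertices that are not hubs and lie in no block.

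\begin{claim}\label{cl:empty}
If $W=\emptyset$, then $H$ is standard.
\end{claim}

\begin{proof}
An edge $e$ of size at least three contains at most one hub, so it meets a block $S$. By Claim~\ref{cl:block}, it has at most one vertex outside $S$. Such a vertex cannot lie in another block, since $e$ would have two vertices outside that block. Thus $H$ is contained in the union of some $H_t(n,m')$, built on the blocks and the hubs, and the set $J$ of $2$-edges of $H$ between distinct blocks.

Suppose that $J$ is not admissible. Then $G$ contains a copy of $R$ within the union of the blocks with at most $h$ vertices in each. We can give its vertices distinct partners outside the copy, each in the same block as the vertex itself. Since $t\delta n<|A|$, some vertex of $A$ extends all the blocks involved, and it is the centre of a copy of $B_R$. Hence $J$ is admissible. So $H$ is contained in a standard complex and, as $e(H)\geq f(n)$, it is equal to it.
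\end{proof}

For $w\in W$, define
\[
\psi(w)=\sum_{e\in E,\ w\in e}\frac1{|e\cap W|},
\]
so that $\sum_{w\in W}\psi(w)$ is the number of edges that meet $W$.

\begin{claim}\label{cl:psi}
Every $w\in W$ satisfies $\psi(w)\leq(D-\delta/t+o(1))n$.
\end{claim}

\begin{proof}
Let $Y_w$ be the set of vertices outside $W$ that have at least $t$ $L_w$-neighbours in $W$. By Lemma~\ref{lem:link}, we have $|Y_w|=o(n)$, and only $o(n)$ edges containing $w$ lie inside $Y\cup Y_w$. We set these edges aside. Every other edge containing $w$ meets $A$ or $U$.

Suppose first that an edge $e$ contains $w$ and a vertex $v\in A$. By Claim~\ref{cl:hub}, $e$ contains no other hub and, by Claim~\ref{cl:block}, it contains no vertex of a block. Hence $e\subseteq W\cup\{v\}$. If $v\in Y_w$, then $e$ has been set aside. If $v\notin Y_w$, then the edges containing $v$ and $w$ contribute at most $g(t)=\gamma$ to $\psi(w)$, and at most $\gamma-1/t$ unless one of them has size $t+1$.

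Next, consider the edges that contain $w$ and meet a given $S_i$. We claim that those not set aside contribute at most $2^t-1$, and at most $2^t-2$ unless $w$ extends $S_i$. This is clear if they all lie in $S_i\cup\{w\}$. Otherwise, there is a $3$-edge $uwy$ with $u\in S_i$ and $y\notin S_i$. By Claim~\ref{cl:block}, $u$ is then the only neighbour of $w$ in $S_i$, and every such $y$ lies in $W$. So all the edges in question lie in $W\cup\{u\}$. They have been set aside if $u\in Y_w$, and otherwise there are at most $2^{t-1}\leq2^t-2$ of them.

\smallskip
\emph{Case 1: $w$ has neighbours in at least $\eta n+t+2$ of the sets $S_i$.}
By Claim~\ref{cl:hub}, no $3$-edge contains $w$ and a vertex of $A$, so the edges meeting $A$ contribute at most $|N(w)\cap A|$. As $w$ is not a hub, it either has more than $\delta n$ non-neighbours in $A$ or fails to extend more than $\delta n$ of the sets $S_i$. By~\eqref{eq:D},
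\[
\psi(w)\leq|A|+(2^t-1)m-\delta n+o(n)=(D-\delta+o(1))n.
\]

\emph{Case 2: $w$ has neighbours in fewer than $\eta n+t+2$ of the sets $S_i$.}
The edges that contain $w$ and meet $U$ lie in $Y\cup(N(w)\cap U)$. This set has size $o(n)$, so there are $o(n)$ such edges by Lemma~\ref{lem:link}(a). Let $A'$ be the set of vertices of $A$ that lie in a $(t+1)$-edge with $w$. Each of them extends a $t$-subset of $W$ containing $w$. If $|A\setminus A'|\leq\delta n$, then Lemma~\ref{lem:hall} shows that these subsets coincide, which puts $w$ in a block. Hence $|A\setminus A'|>\delta n$ and, by~\eqref{eq:D},
\[
\psi(w)\leq\gamma|A|-\delta n/t+o(n)=(D-\delta/t+o(1))n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Our counterexample $H$ is not standard, so $W\neq\emptyset$ by Claim~\ref{cl:empty}. Since $|W|=o(n)$, inequality~\eqref{eq:increment} gives $f(n)-f(n-|W|)\geq(D-o(1))n|W|$. By Claim~\ref{cl:psi}, deleting $W$ therefore increases the excess by at least $(\delta/t-o(1))n|W|\geq\theta n$, a contradiction.
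\end{proof}

We finish with a form of Simonovits's progressive induction~\cite{S}.

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Let $n>\max\{n_1,2^{n_1}/\theta\}$ and let $H$ be an extremal $B_R$-free complex on $n$ vertices. Its excess is non-negative. If $H$ is not standard, then Lemma~\ref{lem:delete} gives a smaller $B_R$-free complex with excess at least $\theta n$. A complex with positive excess is not standard, so we can keep applying the lemma until fewer than $n_1$ vertices remain. The final complex has excess at least $\theta n>2^{n_1}$, which is impossible. Hence $H$ is standard and $\ex(n,B_R)=f(n)=D\binom n2+O(n)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:xi}}\label{sec:xi}

Let $h=\lfloor t/2\rfloor$ and let $J$ be admissible, viewed as a graph.

For (a), we show that $J$ has maximum degree at most $t$. Suppose that $x\in S_i$ has more than $t$ neighbours in $J$, which then cannot all lie in one $S_j$. Let $r$ be a centroid of $R$ and let $\mathcal C$ be a minimal family of components of $R-r$ with at least $t-h$ vertices in total. Each member of $\mathcal C$ has at most $h$ vertices, and each proper subfamily has at most $t-h-1\leq h$ vertices in total. Choose distinct $J$-neighbours $x_C$ of $x$ for $C\in\mathcal C$, not all in the same $S_j$ if $|\mathcal C|\geq2$. Embed each $C$ in the set containing $x_C$, with the neighbour of $r$ at $x_C$. Embed the at most $h$ remaining vertices in $S_i$, with $r$ at $x$. This copy of $R$ contradicts admissibility.

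If $t$ is odd, form $\lfloor m/2\rfloor$ disjoint pairs of sets $S_i$ and join the two sets of each pair completely. A copy of $R$ then meets at most two of the sets. As $2h<t$, these $t^2\lfloor m/2\rfloor$ pairs form an admissible set.

For (b), any edge of $J$ could serve as the middle edge of $R$, with the two halves embedded in the two sets that it meets. Thus $J=\emptyset$.

For (c), note that $t=2h+1$, so the lower bound follows from (a). A vertex with $J$-neighbours in two different sets could serve as the middle vertex of $R$, so there is no such vertex. For $i\neq j$, let $n_{ij}$ be the number of vertices of $S_i$ with a $J$-neighbour in $S_j$. Then $\sum_jn_{ij}\leq t$ for each $i$ and $|J|\leq\sum_{i<j}n_{ij}n_{ji}$. The last sum is affine in each row $(n_{ij})_j$. Without decreasing it, we can therefore change the rows one at a time so that each has at most one non-zero entry, equal to $t$. The sum is then at most $t^2\lfloor m/2\rfloor$.

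For (d), the star has $2h-1$ leaves, of which up to $h-1$ may lie in the same set as its centre. So $J$ is admissible if and only if its maximum degree is at most $h-1$. To construct an $(h-1)$-regular $J$, split each $S_i$ into halves $S_i'$ and $S_i''$ and place an $(h-1)$-regular bipartite graph between $S_i''$ and $S_{i+1}'$, with indices taken modulo $m$. Thus $\xi_R(m)=(h-1)tm/2=t(t-2)m/4$.\qed

\section{Concluding Remarks}

For large $n$, Theorem~\ref{thm:fan} reduces the exact value of $\ex(n,B_R)$ to a question about graphs of bounded degree. Proposition~\ref{prop:xi} does not answer this question for all trees, and for general trees of even order it leaves the linear term open.

\begin{problem}
Determine $\xi_R(m)$ for every tree $R$.
\end{problem}

The asymptotic formula in Theorem~\ref{thm:fan} also holds when $R$ is a forest on $t$ vertices with a component of order greater than $t/2$. Indeed, $H_t(n,m)$ is then still $B_R$-free, and $R$ is contained in a tree on the same vertex set. For other forests, the construction fails.

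\begin{problem}
Determine the asymptotics of $\ex(n,B_R)$ for every forest $R$.
\end{problem}

Finally, it matters that the tree uses only one vertex of each triangle. Let $F$ be generated by $za_1b_1$, $za_2b_2$, $za_3b_3$, $a_1a_2$ and $b_2a_3$. Choose one vertex from each set $S_i$ in $H_3(n,m)$ and add all pairs of chosen vertices. The result is $F$-free, since in any copy the three pairs $a_jb_j$ would lie in different sets $S_i$, and both $a_2$ and $b_2$ would have to be chosen vertices. Taking $m=\lfloor n/8\rfloor$ gives $\ex(n,F)\geq\frac32\binom n2-O(n)$, and $3/2>49/33$.

\begin{problem}
Let $F$ be generated by a tree $T$ and the triples $e\cup\{z\}$, where $z$ is a new vertex and $e$ runs through a perfect matching of $T$. Determine the asymptotics of $\ex(n,F)$.
\end{problem}

\end{document}
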